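\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\Ohat}{\widehat{\OO}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Et}{\widetilde{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{Nm}

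\title[The adelic image of a CM elliptic curve as a kernel]{The adelic image of a CM elliptic curve over $\Q$ as the kernel of a quadratic character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with complex multiplication (CM) and $j(E)\neq 0,1728$. Lozano-Robledo and York showed how to compute the image of its adelic Galois representation. We give a short and elementary proof of their theorem, in which the image appears as the kernel of one explicit quadratic character of the normalizer of a Cartan subgroup. The index, a level of definition, and generators can all be read off from this character.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve, and let $T(E)=\varprojlim E[m]$ be its adelic Tate module. The group $G_\Q=\Gal(\Qbar/\Q)$ acts on $T(E)$ through a representation
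\[ \rho_E\colon G_\Q\to \Aut(T(E))\cong \GL(2,\Zhat), \]
whose image we call $G_E$. To determine $G_E$ is an instance of Mazur's ``Program B.'' When $E$ has CM, the group $G_E$ lies in an explicit group $\cN_{\delta,\phi}$, customarily called the normalizer of a Cartan subgroup, and the problem is to locate it there.

Lombardo \cite{Lom} and Bourdon and Clark \cite{BC} bounded the index of $G_E$ in $\cN_{\delta,\phi}$. Campagna and Pengo \cite{CP1,CP2} computed it and described the entanglement among the division fields; see also Daniels, Lozano-Robledo, and Morrow \cite{DLM}. The $\ell$-adic images were classified by Lozano-Robledo \cite{LR}, made algorithmic by Rouse, Sutherland, and Zureick-Brown \cite{RSZ}, and matched with Weierstrass models by Gonz\'alez-Jim\'enez, Lozano-Robledo, and York \cite{GLY}. Building on these results, Lozano-Robledo and York \cite[Theorem 1.1]{LY} computed $G_E$ itself when $j(E)\neq 0,1728$. They start from forty ``simplest'' curves, whose $\ell$-adic images are known from \cite{GLY}, and they follow the entanglement that a quadratic twist creates.

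Our purpose is to prove their theorem directly, using none of the results just listed. We obtain it in the following explicit form.

\begin{theorem}\label{thm-main}
Let $E/\Q$ be an elliptic curve with CM by an order of discriminant $D$ in an imaginary quadratic field $K$, and assume $j(E)\neq 0,1728$. Let $E_D$ be the curve in Table \ref{table}, and let $d$ be the square-free part of $c_6(E)c_6(E_D)$. Then, in a suitable basis of $T(E)$:
\begin{enumerate}
\item The image $G_E$ is a subgroup of index $2$ in $\cN_{\delta,\phi}$, namely
\[ G_E=\{g\in\cN_{\delta,\phi} : \eta(g)=\psi_d(\det g)\}. \]
\item We have $G_E=\pi_M^{-1}(\pi_M(G_E))$ for $M=\lcm(m_0,d^\dagger)$, where $\pi_M\colon \cN_{\delta,\phi}\to\cN_{\delta,\phi}(M)$ is reduction modulo $M$.
\item The group $\pi_M(G_E)$ is explicitly computable: if $g_1,\dots,g_r$ generate $\cN_{\delta,\phi}(M)$, then the matrices $\eta(g_i)\psi_d(\det g_i)\,g_i$ generate $\pi_M(G_E)$.
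\end{enumerate}
\end{theorem}

Here $\psi_d$ is the Dirichlet character of $\Q(\sqrt d)$ and $d^\dagger$ is its conductor. If $\ell$ is the prime that ramifies in $K$, then $m_0=\ell$ for odd $\ell$ and $m_0=8$ for $\ell=2$. Finally, $\eta$ is a quadratic character of $\cN_{\delta,\phi}(m_0)$ that depends only on $D$. It is written down in Lemma \ref{lem-eta}, and for odd $\ell$ it is a Legendre symbol. Two examples follow, in the notation of Section \ref{sec-notation}.

\begin{example}
The curve $E: y^2+xy+y=x^3-x^2-965x-13940$ has $D=-7$ and $c_6(E)=3^6\cdot 7^5$. Hence $d=-3$ and $M=21$, and $G_E$ consists of the elements
\[ \begin{pmatrix} a+b & b\\ -2b & a\end{pmatrix}\begin{pmatrix}1&0\\-1&-1\end{pmatrix}^{e}\in\GL(2,\Zhat)
\quad\text{with}\quad
\left(\frac{a+4b}{7}\right)=(-1)^e\left(\frac{a^2+ab+2b^2}{3}\right). \]
Compare \cite[Example 1.2]{LY}.
\end{example}

\begin{example}
The curve $E: y^2=x^3+x^2-13x-21$ has $D=-8$ and $c_6(E)=2^{11}\cdot 7$. Hence $d=-2$ and $M=8$, and $G_E$ is the inverse image in $\cN_{-2,0}$ of
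\[ \left\langle \begin{pmatrix}-1&1\\-2&-1\end{pmatrix},\begin{pmatrix}-1&0\\0&1\end{pmatrix}\right\rangle\subseteq \cN_{-2,0}(8). \]
\end{example}

The proof has two halves. Every prime element of the CM order acts on torsion points, up to sign, as a Frobenius element. Factoring into primes then shows that $G_E$ contains $g$ or $-g$ for each $g\in\cN_{\delta,\phi}$. On the other hand, $\eta\circ\rho_E$ is a quadratic character of $G_\Q$, so it factors through $\det\rho_E$. Since $\eta(-1)=-1$ and $\det(-1)=1$, this relation decides between $g$ and $-g$. As in \cite{LY}, we take as given the classical list of rational CM $j$-invariants. Beyond that list we need only the textbook facts in Section \ref{sec-notation}. In particular, we use neither the main theorem of complex multiplication nor a density theorem.

The individual ideas are old. The description of Frobenius in Lemma \ref{lem-frob} is due to Deuring \cite{Deu}. Comparing a quadratic character with the determinant is Serre's argument that $\rho_E$ is never surjective \cite[Proposition 22]{Ser}. Finding $\pm G_E$ first and a sign afterwards is the approach that Zywina \cite{Zyw} takes modulo $\ell$. On the Cartan subgroup, our character is the sign that occurs in the Hecke character of $E$. That sign was computed by Rajwade \cite{Raj}, Gross \cite{Gro}, and Stark \cite{Sta} in various cases, and in general by Rubin and Silverberg \cite{RS} using Shimura reciprocity. Their formulas, together with the theory of Hecke characters, would give another route to the Cartan part of $G_E$. Our contribution is an argument that bypasses this theory and yields a closed formula for the whole group.

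Section \ref{sec-notation} fixes notation and states the facts we use. Sections \ref{sec-conj} and \ref{sec-frob} treat complex conjugation and Frobenius elements, which give the first half of the proof. Section \ref{sec-eta} constructs $\eta$ and identifies $\eta\circ\rho_E$. Section \ref{sec-proof} deduces Theorem \ref{thm-main} and records the resulting algorithm.

\section{Notation and previous results}\label{sec-notation}

Throughout, $\Qbar\subset\C$, and $E/\Q$ is an elliptic curve with $j(E)\neq0,1728$ and with CM by the order $\OO$ of conductor $f$ and discriminant $D$ in $K$. Thus $\OO^\times=\{\pm1\}$. We write $\Nm\alpha=\alpha\bar\alpha$ and $G_K=\Gal(\Qbar/K)$.

\subsection{The normalizer}
Put $\phi=0$ if $D$ is even and $\phi=f$ if $D$ is odd, and put $\delta=(D-\phi^2)/4$. These are the constants of \cite{LR,LY}. Then $\OO=\Z[\omega]$, where $\omega=(\phi+\sqrt D)/2$ satisfies $\omega^2=\phi\omega+\delta$. In the basis $(\omega,1)$ of $\Ohat=\OO\otimes\Zhat$, multiplication by $a+b\omega$ and the map $x\mapsto-\bar x$ have matrices
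\[ \begin{pmatrix} a+b\phi& b\\ \delta b& a\end{pmatrix}
\qquad\text{and}\qquad
\gamma=\begin{pmatrix}1&0\\-\phi&-1\end{pmatrix}. \]
We identify $a+b\omega$ with its matrix, whose determinant is its norm. The Cartan subgroup is $\cC=\Ohat^\times$, and
\[ \cN=\cN_{\delta,\phi}=\cC\cup\cC\gamma,\qquad \gamma^2=1,\qquad \gamma u\gamma^{-1}=\bar u\quad(u\in\cC). \]
In other words, $\cN$ is the group of all automorphisms of $\Ohat$ that are $\Ohat$-linear or conjugate-linear. The reductions of $\cC$ and $\cN$ modulo $m$ are $\cC(m)=(\OO/m\OO)^\times$ and $\cN(m)=\langle\cC(m),\gamma\rangle$. For $m\geq3$ the matrix $\gamma$ is not in $\cC(m)$, so $\cN(m)=\cC(m)\rtimes\langle\gamma\rangle$.

\subsection{Classical results}
For a square-free integer $t$, define $\chi_t\colon G_\Q\to\{\pm1\}$ by $\sigma(\sqrt t)=\chi_t(\sigma)\sqrt t$. Let $\psi_t$ be the corresponding Dirichlet character, viewed on $\Zhat^\times$. Its conductor $t^\dagger$ is $|t|$ if $t\equiv1\bmod4$ and $4|t|$ otherwise.

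\begin{theorem}\label{thm-facts}
With the notation above:
\begin{enumerate}
\item The pair $(D,j(E))$ is one of those in Table \ref{table}, and every proper fractional $\OO$-ideal is principal \cite[Appendix A, \S3]{Sil2}. Ideals prime to $f$ are proper \cite[Lemma 7.18]{Cox}.
\item The endomorphism $[\alpha]$ that multiplies the invariant differential by $\alpha\in\OO$ has degree $\Nm\alpha$, and $\sigma([\alpha]P)=[\sigma\alpha](\sigma P)$ for $\sigma\in G_\Q$ and $P\in E(\Qbar)$ \cite[II.1.1, II.2.2]{Sil2}.
\item Let $\mathfrak P$ be a prime of $\Qbar$ above a prime $p$ of good reduction $\Et/\F_p$. Reduction of endomorphisms modulo $\mathfrak P$ is a degree-preserving ring homomorphism, compatible with reduction of points and differentials \cite[II.\S4]{Sil2}. If $p\nmid m$, then reduction is injective on $E[m]$, and $\Q(E[m])$ is unramified at $p$ \cite[VII.3.1, VII.4.1]{Sil1}. For a prime $\ell\neq p$, a Frobenius element at $p$ acts on $T_\ell(E)$ with determinant $p$ and trace $p+1-\#\Et(\F_p)$ \cite[V.2.3.1]{Sil1}.
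\item By the Weil pairing \cite[III.8.1]{Sil1}, $\det\rho_E$ is the cyclotomic character. Hence $\chi_t=\psi_t\circ\det\rho_E$, by the classical inclusion $\Q(\sqrt t)\subseteq\Q(\zeta_{t^\dagger})$.
\end{enumerate}
\end{theorem}

Table \ref{table} also lists one curve $E_D$ for each $D$. Its invariants $\Delta$, $c_6$ and $j$ come from the usual formulas \cite[III.1]{Sil1}. Observe that $c_6(E_D)<0$ in every row, and that $\Delta$ is a power of $\ell$ up to sign unless $D=-12$.

\begin{table}[ht]
\caption{The eleven discriminants, and one curve for each.}\label{table}
\centering
\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|r|r|r|l|r|l|}
\hline
$D$ & $\ell$ & $j$ & $E_D$ & $\Delta$ & $-c_6(E_D)$\\
\hline
$-7$ & $7$ & $-15^3$ & $y^2+xy=x^3-x^2-107x+552$ & $-7^9$ & $3^3\cdot7^5$\\
$-8$ & $2$ & $20^3$ & $y^2=x^3+4x^2+2x$ & $2^9$ & $2^8\cdot7$\\
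$-11$ & $11$ & $-32^3$ & $y^2+y=x^3-x^2-7x+10$ & $-11^3$ & $2^3\cdot7\cdot11^2$\\
$-12$ & $3$ & $2\cdot30^3$ & $y^2=x^3-15x+22$ & $2^8\cdot3^3$ & $2^6\cdot3^3\cdot11$\\
$-16$ & $2$ & $66^3$ & $y^2=x^3-11x+14$ & $2^9$ & $2^6\cdot3^3\cdot7$\\
$-19$ & $19$ & $-96^3$ & $y^2+y=x^3-38x+90$ & $-19^3$ & $6^3\cdot19^2$\\
$-27$ & $3$ & $-3\cdot160^3$ & $y^2+y=x^3-30x+63$ & $-3^5$ & $6^3\cdot253$\\
$-28$ & $7$ & $255^3$ & $y^2+xy=x^3-x^2-1822x+30393$ & $7^9$ & $3^4\cdot7^5\cdot19$\\
$-43$ & $43$ & $-960^3$ & $y^2+y=x^3-860x+9707$ & $-43^3$ & $6^3\cdot21\cdot43^2$\\
$-67$ & $67$ & $-5280^3$ & $y^2+y=x^3-7370x+243528$ & $-67^3$ & $6^3\cdot217\cdot67^2$\\
$-163$ & $163$ & $-640320^3$ & $y^2+y=x^3-2174420x+1234136692$ & $-163^3$ & $6^3\cdot185801\cdot163^2$\\
\hline
\end{tabular}
\end{table}

\subsection{The choice of basis}\label{sec-basis}
Choose a model $y^2=x^3+Ax+B$ of $E$ with $A,B\in\Z$. We have $AB\neq0$ because $j(E)\neq0,1728$. A change of model over $\Q$ multiplies $c_6$ by a sixth power, so it affects neither the sign nor the square-free part of $c_6$.

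Uniformize $E$ by $z\mapsto(\wp(z),\wp'(z)/2)$, using the lattice $\Lambda$ with $g_2(\Lambda)=-4A$ and $g_3(\Lambda)=-4B$. Then $c_6(E)=-864B=216\,g_3(\Lambda)$. The lattice $\Lambda$ is homothetic to a proper $\OO$-ideal, so $\Lambda=\Omega\OO$ for some $\Omega\in\C^\times$, unique up to sign. The maps $x\mapsto\Omega x/m$ identify $\OO/m\OO$ with $E[m]$, and hence $\Ohat$ with $T(E)$. We always use the resulting basis $(\omega,1)$ of $T(E)$.

By Theorem \ref{thm-facts}(2), $\rho_E(\sigma)$ is linear for $\sigma\in G_K$ and conjugate-linear otherwise. Therefore
\begin{equation}\label{eq-contained}
G_E\subseteq\cN\qquad\text{and}\qquad\rho_E(G_K)\subseteq\cC.
\end{equation}

\section{Image of Complex Conjugation}\label{sec-conj}

\begin{proposition}\label{prop-conj}
Let $\tau\in G_\Q$ be complex conjugation. Then $\rho_E(\tau)=\gamma$ if $c_6(E)<0$, and $\rho_E(\tau)=-\gamma$ if $c_6(E)>0$.
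\end{proposition}

\begin{proof}
Since $g_2(\Lambda)$ and $g_3(\Lambda)$ are real, $\bar\Lambda=\Lambda$. Thus $\bar\Omega=\pm\Omega$, and $\tau$ acts on the torsion of $\C/\Lambda$ by $z\mapsto\bar z$. So $\rho_E(\tau)$ is $\gamma$ if $\Omega$ is purely imaginary and $-\gamma$ if $\Omega$ is real. As $c_6(E)=216\,\Omega^{-6}g_3(\OO)$, it suffices to show that $g_3(\OO)>0$.

For $s>1$ let $L_s=\Z+\Z(\phi/2+is)$. The number $g_3(L_s)$ is real because $\bar L_s=L_s$. It is non-zero, since otherwise $j(L_s)=1728$ and $iL_s=L_s$, whereas $1\in L_s$ and $i\notin L_s$. It is continuous in $s$ and tends to $280\zeta(6)>0$ as $s\to\infty$, so it is always positive. Finally, $\OO=L_s$ for $s=\sqrt{|D|}/2>1$.
\end{proof}

\section{Finding the Image up to Sign}\label{sec-frob}

In this section $m$ is any positive multiple of $6fAB(4A^3+27B^2)$.

\begin{lemma}[Deuring]\label{lem-frob}
Suppose that $\varpi\in\OO$ generates a maximal ideal and that $q=\Nm\varpi$ is prime to $m$. Then some $\sigma\in G_\Q$ acts on $E[m]$ as $[\varpi]$ or as $-[\varpi]$.
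\end{lemma}

\begin{proof}
Let $\mathfrak P$ be a prime of $\Qbar$ containing $\varpi$, and let $p$ be its residue characteristic. The field $\OO/\varpi\OO$ has $q$ elements, so $q$ is a power of $p$. Since $p\nmid m$, the curve has good reduction $\Et/\F_p$, with $p>3$ and $j(\Et)\neq0,1728$. Thus $\Aut(\Et)=\{\pm1\}$ \cite[III.10.1]{Sil1}.

The reduction $\varphi$ of $[\varpi]$ has degree $q$. It kills the invariant differential because $\varpi\in\mathfrak P$, so it is inseparable. Hence its kernel on $\Et(\overline{\F}_p)$ has fewer than $q$ elements. But this kernel is a vector space over $\OO/\varpi\OO$, so it is trivial. Therefore $\varphi$ is purely inseparable of degree $q$, and so it is the $q$-power Frobenius map $F_q$ followed by an automorphism of $\Et$ \cite[II.2.12]{Sil1}. That is, $F_q=\pm\varphi$.

Choose $\sigma$ in the decomposition group of $\mathfrak P$ inducing $x\mapsto x^q$ on the residue field. With the same sign, $\sigma P$ and $\pm[\varpi]P$ have the same reduction for all $P\in E[m]$. Since reduction is injective on $E[m]$, they are equal.
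\end{proof}

\begin{proposition}\label{prop-large}
We have $\cN=G_E\cup(-G_E)$.
\end{proposition}

\begin{proof}
The union $H=G_E\cup(-G_E)$ is a closed subgroup of $\cN$, and it contains $\gamma$ by Proposition \ref{prop-conj}. Let $u\in\cC$, and choose $\alpha\in\OO$ with $\alpha\equiv u\bmod m$. Then $\Nm\alpha$ is prime to $m$. Every maximal ideal containing $\alpha$ is prime to $f$, and hence is principal by Theorem \ref{thm-facts}(1). By induction on the norm, $\alpha=\pm\varpi_1\cdots\varpi_k$ with each $\varpi_i$ as in Lemma \ref{lem-frob}. That lemma now shows that $u$ is congruent modulo $m$ to an element of $H$. This holds for a cofinal set of moduli $m$, and $H$ is closed, so $u\in H$.
\end{proof}

\section{A Character of the Normalizer}\label{sec-eta}

By Table \ref{table}, there are two cases. Either $\ell\equiv3\bmod4$ and $\ell\mid D$, or else $\ell=2$, $\phi=0$ and $\delta\in\{-2,-4\}$. Recall that $m_0=\ell$ in the first case and $m_0=8$ in the second.

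\begin{lemma}\label{lem-eta}
There is a unique character $\eta\colon\cN(m_0)\to\{\pm1\}$ such that $\eta(-1)=-1$, $\eta(\gamma)=1$, and
\[ \eta(a+b\omega)=\left(\frac{a+b\phi/2}{\ell}\right)\ \text{ if $\ell$ is odd},\qquad\quad \eta(\omega-1)=1\ \text{ if $\ell=2$}. \]
\end{lemma}

\begin{proof}
A character of $\cC(m_0)$ with $\eta(\bar u)=\eta(u)$ extends uniquely to $\cC(m_0)\rtimes\langle\gamma\rangle$ with $\eta(\gamma)=1$. So we work on $\cC(m_0)$.

If $\ell$ is odd, then $X^2-\phi X-\delta\equiv(X-\phi/2)^2\bmod\ell$. Hence $\lambda(a+b\omega)=a+b\phi/2$ is a ring homomorphism $\OO/\ell\OO\to\F_\ell$, and $\lambda(\bar u)=\lambda(u)$. We take its Legendre symbol, which is $-1$ at $-1$ because $\ell\equiv3\bmod4$.

If $\ell=2$, put $\beta=\omega-1$ and $p=\beta\bar\beta=1-\delta\in\{3,5\}$. We have $\beta^4\equiv1+4\omega\bmod8$, so $\langle\beta\rangle$ has order $8$ and contains no scalar except $1$. The group $\cC(8)=\{a+b\omega: a\text{ odd}\}$ has order $32$, and therefore
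\[ \cC(8)=\langle-1\rangle\times\langle p\rangle\times\langle\beta\rangle. \]
Let $\eta$ be the projection onto the first factor. Its kernel $\langle p,\beta\rangle=\langle\beta,\bar\beta\rangle$ is stable under conjugation, as required. Uniqueness holds because $-1$, $\beta$ and $\gamma$ generate $\cN(8)$.
\end{proof}

We also write $\eta$ for the resulting character of $\cN$. By \eqref{eq-contained}, $\eta\circ\rho_E$ is a continuous character $G_\Q\to\{\pm1\}$, so it equals $\chi_t$ for some square-free $t$. This is already enough to prove that the index is $2$. To make the theorem explicit, we compute $t$.

\begin{proposition}\label{prop-d}
We have $\eta\circ\rho_E=\chi_d$, where $d$ is the square-free part of $c_6(E)c_6(E_D)$.
\end{proposition}

\begin{proof}
Suppose first that $E=E_D$. We must show that the field $F$ cut out by $\eta\circ\rho_E$ is $\Q$. It has degree at most $2$ and lies in $\Q(E[m_0])$, so it is unramified at all primes not dividing $\ell\Delta$. It is real, because $c_6(E_D)<0$ gives $\rho_E(\tau)=\gamma$ by Proposition \ref{prop-conj}, and $\eta(\gamma)=1$.

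\emph{Case 1: $\ell$ is odd and $D\neq-12$.} Here no prime other than $\ell$ ramifies in $F$. The only such quadratic field is $\Q(\sqrt{-\ell})$, which is not real. So $F=\Q$.

\emph{Case 2: $D=-12$.} The rational point $(3,2)$ has order $3$. For $\sigma\in G_K$, the only eigenvalue of $\rho_E(\sigma)\in\cC$ modulo $3$ is $\lambda(\rho_E(\sigma))$, which must therefore be $1$. Hence $F\subseteq K$, and $F=\Q$ because $F$ is real.

\emph{Case 3: $\ell=2$.} Here $F$ is real and no odd prime ramifies in it, so $F\subseteq\Q(\sqrt2)$. The prime $p=1-\delta$ splits in $K$ and is inert in $\Q(\sqrt2)$. The affine points of $E$ modulo $p$ are
\[ (0,0),\,(1,\pm1),\,(2,\pm1)\ \text{ for } D=-8,\qquad (2,0),\,(0,\pm2),\,(1,\pm2),\,(4,\pm2)\ \text{ for } D=-16. \]
In both cases $p+1-\#\Et(\F_p)=-2$. So a Frobenius element $\sigma\in G_K$ at $p$ acts on $T_2(E)$ as $a+b\omega$, where $a,b\in\Z_2$ satisfy $2a=-2$ and $a^2-\delta b^2=1-\delta$. This element is $\beta$ or $\bar\beta$, so $\eta(\rho_E(\sigma))=1$. Thus $p$ is not inert in $F$, and $F=\Q$.

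Now let $E$ be arbitrary. Since $j(E)=j(E_D)\neq0,1728$, the curve $E$ is the quadratic twist of $E_D$ by a square-free integer $t$ \cite[X.5.4]{Sil1}. Twisting multiplies $c_6$ by $t^3$, up to a sixth power, so $t=d$. An isomorphism $\iota\colon E_D\to E$ over $\Qbar$ satisfies $\sigma(\iota P)=\chi_d(\sigma)\,\iota(\sigma P)$. It is a homothety on period lattices, so it matches the bases of Section \ref{sec-basis} up to a common sign. Hence $\rho_E=\chi_d\cdot\rho_{E_D}$. As $\eta(-1)=-1$ and $\eta\circ\rho_{E_D}=1$, we get $\eta\circ\rho_E=\chi_d$.
\end{proof}

\section{Proof of the Main Result}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Define a character $\theta\colon\cN\to\{\pm1\}$ by
\[ \theta(g)=\eta(g)\,\psi_d(\det g). \]
By Proposition \ref{prop-d} and Theorem \ref{thm-facts}(4), $\theta\circ\rho_E=\chi_d^2=1$. Thus $G_E\subseteq\ker\theta$. The scalar matrix $-1$ has determinant $1$, so $\theta(-1)=\eta(-1)=-1$. Hence $\ker\theta$ has index $2$ and does not meet $-G_E$. Proposition \ref{prop-large} now gives $G_E=\ker\theta$, which is (1).

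The character $\eta$ is defined modulo $m_0$, and $\psi_d\circ\det$ is defined modulo $d^\dagger$. So $\theta$ factors through $\cN(M)$, and its kernel contains $\ker\pi_M$. This proves (2).

Finally, $\pi_M(G_E)$ is the kernel of $\theta$ on $\cN(M)$. The map $g\mapsto\theta(g)g$ is an endomorphism of $\cN(M)$. It is the identity on this kernel, and it takes values in the kernel because $\theta(-1)=-1$. Therefore it carries generators of $\cN(M)$ to generators of $\pi_M(G_E)$. This proves (3).
\end{proof}

\subsection{The algorithm}
Since $\theta(\gamma)=\psi_d(-1)=\sgn(d)$, the proof amounts to the following procedure.

\begin{algorithm}
The input is a CM elliptic curve $E/\Q$ with $j(E)\neq0,1728$. The output is a level of definition $M$ and the group $\pi_M(G_E)$.
\begin{enumerate}
\item Find the row of Table \ref{table} that contains $j(E)$.
\item Let $d$ be the square-free part of $c_6(E)c_6(E_D)$, and let $M=\lcm(m_0,d^\dagger)$.
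\item Choose generators $u_1,\dots,u_r$ of $(\OO/M\OO)^\times$.
\item Return $M$ and the group $\langle\,\sgn(d)\gamma,\ \theta(u_1)u_1,\ \dots,\ \theta(u_r)u_r\,\rangle\subseteq\GL(2,\Z/M\Z)$.
\end{enumerate}
\end{algorithm}

\begin{remark}
Write $d=d_0N$ with $\ell\nmid N^\dagger$, where $d_0\in\{1,-\ell\}$ if $\ell$ is odd and $d_0\in\{\pm1,\pm2\}$ if $\ell=2$. Then $M=m_0N^\dagger$. The level found in \cite{LY} is $\ell N^\dagger$ for odd $\ell$ and $16N^\dagger$ for $\ell=2$. So our level equals theirs in the first case and is half of it in the second.
\end{remark}

\end{document}
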